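\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\FF{{\mathbb F}}
\newcommand\EE{{\mathbb E}}
\newcommand\kk{{\Bbbk}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Binomials of low degree in toric ideals of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
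\subjclass[2020]{Primary: 13F65, 52B20; Secondary: 11H06, 33C70}

\begin{abstract}
We determine, up to an absolute constant factor, the lowest degree in which
every projective toric variety of given degree and codimension must have an
equation. The answer is the same as for arithmetically Cohen--Macaulay
varieties. As an application, every toric ideal of degree $V$ without linear
forms contains a lattice basis ideal of total degree $O(V)$, and the
corresponding hypergeometric functions satisfy a Horn system of total order
$O(V)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be a field, and let $A$ be an integer matrix whose $n$ columns lie on
an affine hyperplane missing the origin. Each vector $u$ in the lattice
$L=\ker_\ZZ A$ gives a homogeneous binomial $x^{u_+}-x^{u_-}$, and these
binomials generate the \emph{toric ideal} $I_A\subset\kk[x_1,\dots,x_n]$. Its
codimension $c$ is the rank of $L$, and its degree $V$ is the normalized volume
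of the convex hull of the columns of $A$. Keeping only $c$ linearly independent
vectors of $L$ gives a \emph{lattice basis ideal}. These smaller ideals govern
the hypergeometric systems of Horn type \cite{DMM}. Their minimal primes were
studied by Ho\c{s}ten and Shapiro \cite{HS}, and for $c=2$ their primary
components were computed by Eser and Matusevich \cite{EM}.

A basic question about such binomials is how their degrees compare with $V$. The
Eisenbud--Goto conjecture \cite{EG} predicts that the regularity of $I_A$ is at
most $V-c+1$ when $I_A$ contains no linear forms. Peeva and Sturmfels \cite{PS}
proved this for $c=2$. The conjecture is false for general prime ideals
\cite{MP} and open for toric ones; see \cite[Section~4]{St} and \cite{CH} for
general bounds. In the Cohen--Macaulay case such questions reduce to Artinian
rings. For instance, if a Cohen--Macaulay ideal of codimension $c$ and degree
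$V$ has no nonzero element of degree at most $k$, then counting monomials in an
Artinian reduction gives
\begin{equation}\label{eq:CM}
V\ \ge\ \binom{c+k}{c}.
\end{equation}
Nothing of this kind holds for arbitrary prime ideals, where $V$ can be as small
as $(c+1)k$ (Example~\ref{ex:nontoric}).

We show that every toric ideal satisfies \eqref{eq:CM} once $k$ is divided by an
absolute constant. More generally, if the quotient of $L$ by its vectors of
degree at most $k$ requires $r$ generators, then
\[
V\ \ge\ \binom{r+\lfloor k/C\rfloor}{r},\qquad C=10^5.
\]
This is Theorem~\ref{thm:main}. It involves neither the dimension nor the number
of variables, and it is optimal for all $r$ and $k$ apart from the value of $C$
(Proposition~\ref{prop:sharp}). In Theorem~\ref{thm:basis} we deduce that $I_A$
contains a lattice basis ideal whose generator degrees satisfy
\[
d_1\cdots d_c\le c^cV,\qquad d_1+\dots+d_c\le V+O(\sqrt V+c).
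\]
The classical estimate for circuits \cite[(4.4)]{St} gives $V^c$ and $cV$ here.

The closest earlier results are forms of Siegel's lemma. Bombieri and Vaaler
\cite{BV} bound short vectors of $L$ in terms of $\det(AA^t)$, and Vaaler
\cite{Va} treats $L^1$ norms in terms of the volume of a zonoid. These
quantities involve all maximal minors of $A$, whereas $V$ counts only the minors
in one triangulation. For arbitrary varieties, Chardin and Philippon \cite{CP}
bound the product of the degrees of suitable equations by a multiple of the
degree, with a factor that depends on the ambient dimension.

Our results concern equations that define a toric variety inside its torus. They
do not bound the degrees of a full generating set of $I_A$, and so they fall
short of settling the toric Eisenbud--Goto conjecture.

\section{Balanced vector configurations}

This section is about convex geometry and uses no commutative algebra. It is
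applied later to the Gale dual of $A$.

\begin{definition}
A list $B=(b_1,\dots,b_n)$ of vectors in $\ZZ^c$, with $c\ge1$, is
\emph{balanced} if it spans $\RR^c$ and $\sum_i b_i=0$. A \emph{basis} is a set
$J$ of $c$ indices such that the matrix $b_J=(b_i)_{i\in J}$ is invertible. A
vector $w\in\RR^c$ is \emph{generic} if it lies in no proper subspace spanned by
some of the $b_i$. For such $w$, set
\begin{equation}\label{eq:deg}
\deg B=\sum_{J\text{ basis},\ w\in\cone(b_J)}|\det b_J|.
\end{equation}
\end{definition}

This number is independent of $w$. Indeed, let $w$ cross a wall at a general
point. Each independent set $I$ of size $c-1$ whose cone contains that point
changes the sum by $\pm\sum_i\det(b_I,b_i)$, which is zero.

The next lemma puts $B$ in the position introduced by Lewis \cite{Le} for
subspaces of $L^1$. Its use in volume estimates goes back to Ball \cite{Ba}.

\begin{lemma}\label{lem:lewis}
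There is $T\in GL_c(\RR)$ with the following property. Omit the zero vectors,
and write $Tb_i=p_iu_i$ with $p_i>0$ and $u_i$ a Euclidean unit vector. Then
\begin{equation}\label{eq:lewis}
\sum_i p_i\,u_iu_i^t=\mathrm{Id},\qquad \sum_ip_i=c,\qquad \sum_ip_iu_i=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $B$ spans, $\sum_i|Tb_i|$ attains a minimum on $SL_c(\RR)$.
Differentiating along $\exp(sH)T$ gives $\sum_ip_i\langle u_i,Hu_i\rangle=0$ for
every $H$ of trace zero. So $\sum_ip_iu_iu_i^t$ is a scalar matrix, and
rescaling $T$ makes it the identity. Taking traces gives the second equation.
The third holds because $B$ is balanced.
\end{proof}

\begin{proposition}\label{prop:gauss}
For $T$ as in Lemma~\ref{lem:lewis}, we have $|\det T|^{-1}\le 2^c\deg B$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\RR^c$. Average \eqref{eq:deg}
with $Tw$ distributed according to $\gamma$. Writing $p_J=\prod_{i\in J}p_i$, we
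obtain
\[
|\det T|\deg B=\sum_{J\text{ basis}}p_J\,|\det u_J|\,\gamma(\cone(u_J)).
\]
Let $y_1,\dots,y_n$ be the absolute values of independent standard normal
variables. Parametrizing the cone by the positive orthant gives
\[
\gamma(\cone(u_J))=2^{-c}|\det u_J|\ \EE\exp(-Q_J/2),\qquad
Q_J=\sum_{i,j\in J,\ i\ne j}y_iy_j\langle u_i,u_j\rangle.
\]
By \eqref{eq:lewis} and the Cauchy--Binet formula, the numbers
$p_J(\det u_J)^2$ add up to $1$. Choose $J$ with these probabilities,
independently of the $y_i$. Then
\begin{equation}\label{eq:mean}
2^c|\det T|\deg B=\EE\exp(-Q_J/2).
\end{equation}

The law of $J$ is the determinantal measure of the orthogonal projection matrix
with entries $\sqrt{p_ip_j}\langle u_i,u_j\rangle$. For $i\neq j$, the
probability that $i,j\in J$ is therefore the principal minor
$p_ip_j(1-\langle u_i,u_j\rangle^2)$; see \cite{Ly}. This expression vanishes
for $i=j$, and $\EE\,y_iy_j=2/\pi$ for $i\ne j$. Hence
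\[
\frac{\pi}{2}\,\EE\,Q_J
=\sum_{i,j}p_ip_j\big(\langle u_i,u_j\rangle-\langle u_i,u_j\rangle^3\big)
=\Big|\sum_ip_iu_i\Big|^2-\Big|\sum_ip_iu_i^{\otimes3}\Big|^2\le0,
\]
by the last equation in \eqref{eq:lewis}. By Jensen's inequality, the right side
of \eqref{eq:mean} is at least $1$.
\end{proof}

\begin{theorem}\label{thm:balanced}
Let $B$ be a balanced configuration in $\ZZ^c$.
\begin{enumerate}
\item There are linearly independent $z_1,\dots,z_c\in\ZZ^c$ with
\[
\prod_{j=1}^c\Big(\frac12\sum_i|b_i\cdot z_j|\Big)\le c^c\deg B.
\]
\item If $B$ has $m$ pairwise disjoint bases, then $\deg B\ge(m/2)^c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $z\in\ZZ^c$ put $z'=(T^t)^{-1}z$. These vectors form a lattice of
covolume $|\det T|^{-1}$. Minkowski's second theorem, applied to the cube, gives
independent $z_j$ with $\prod_j\|z'_j\|_\infty\le|\det T|^{-1}$. By
Cauchy--Schwarz and \eqref{eq:lewis},
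\[
\sum_i|b_i\cdot z|=\sum_ip_i|\langle u_i,z'\rangle|
\le\sqrt c\,|z'|\le c\,\|z'\|_\infty .
\]
Now apply Proposition~\ref{prop:gauss}.

(2) For each basis $J$, Hadamard's inequality gives
$p_J\ge|\det T||\det b_J|\ge|\det T|$. By the inequality of arithmetic and
geometric means, $\sum_{i\in J}p_i\ge c|\det T|^{1/c}$. Adding over $m$ disjoint
bases yields $c\ge mc|\det T|^{1/c}$. Thus
$m^c\le|\det T|^{-1}\le2^c\deg B$.
\end{proof}

\begin{example}
Take $s$ copies of each standard basis vector of $\ZZ^c$ and $s$ copies of its
negative. This configuration has degree $s^c$ and $2s$ disjoint bases. So
Theorem~\ref{thm:balanced}(2) and Proposition~\ref{prop:gauss} are sharp.
\end{example}

We next show that, outside a subspace of small dimension, a balanced
configuration has few vectors. For $D\subseteq\{1,\dots,n\}$, let $\rk D$ be the
dimension of the span of $\{b_i\mid i\in D\}$.

\begin{proposition}\label{prop:dense}
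If $B$ is balanced, there is $D\subseteq\{1,\dots,n\}$ such that
\[
2^{\rk D}\le\deg B\qquad\text{and}\qquad n-|D|\le4(c-\rk D).
\]
\end{proposition}

\begin{proof}
Choose $D$ to maximize $|D|-4\rk D$. Comparison with the full index set gives
the second inequality. The first is clear if $\rk D=0$, so assume $\rk D\ge1$.

Edmonds' base packing theorem \cite{Ed} states that a matroid on $D$ has $m$
disjoint bases if $|D\smallsetminus X|\ge m(\rk D-\rk X)$ for all
$X\subseteq D$. By the choice of $D$, this holds with $m=4$. Let $W$ be the span
of $\{b_i\mid i\in D\}$, and let $B'$ consist of these vectors together with
$b_0=-\sum_{i\in D}b_i$. Then $B'$ is balanced in the lattice $W\cap\ZZ^c$, and
$\deg B'\ge2^{\rk D}$ by Theorem~\ref{thm:balanced}(2).

It remains to see that $\deg B'\le\deg B$. A simplicial cone having $b_0$ as a
generator does not contain $-b_0$. So we can compute $\deg B'$ at a generic
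$w_0\in W$ near $-b_0$, and only bases $J_0\subseteq D$ contribute. (If $b_0=0$,
it belongs to no basis.) Fix a set $J_1$ such that $b_{J_1}$ maps to a basis of
$\RR^c/W$. For every contributing $J_0$, the point $w_0+\sum_{i\in J_1}b_i$ is
interior to $\cone(b_{J_0\cup J_1})$. Moreover, $|\det b_{J_0\cup J_1}|$ is a
positive integer multiple of the absolute determinant of $b_{J_0}$ in
$W\cap\ZZ^c$. Evaluating \eqref{eq:deg} at a nearby generic point finishes the
proof.
\end{proof}

\section{Toric ideals, volumes and triangulations}

Here we fix notation and recall the standard facts that we need.

\begin{convention}\label{conv}
The columns $a_1,\dots,a_n$ of $A$ generate $\ZZ^d$ and lie on an affine
hyperplane missing the origin. Repeated columns are allowed. We write
$L=\ker_\ZZ A$, $c=n-d$ and $V=\vol(A)$, where a simplex with vertex set
$\sigma$ has volume $|\det a_\sigma|$. A \emph{relation} is a nonzero vector
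$u\in L$. Its \emph{degree} is $\deg u=\frac12\sum_i|u_i|$, which is the degree
of $x^{u_+}-x^{u_-}$. The subgroup of $L$ generated by the relations of degree
at most $k$ is denoted $L_{\le k}$.
\end{convention}

The ideal $I_A$ is spanned as a vector space by monomial multiples of the
binomials $x^{u_+}-x^{u_-}$. Hence it has a nonzero element of degree at most
$k$ exactly when $L_{\le k}\ne0$.

Suppose $c\geq1$, and let $B$ be the list of rows of an $n\times c$ matrix whose
columns form a $\ZZ$-basis of $L$. Then $B$ is balanced. By Gale duality, the
complements of the bases $J$ occurring in \eqref{eq:deg} are the maximal
simplices of a regular triangulation of $A$ \cite[Chapter~5]{DRS}. The volume of
the simplex complementary to $J$ is $|\det b_J|$. Therefore
\begin{equation}\label{eq:gale}
\deg B=V.
\end{equation}

For a nonempty $S\subseteq\{1,\dots,n\}$, the \emph{subconfiguration} $A_S$
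consists of the columns indexed by $S$, regarded in the lattice that they
generate. Its relations are the relations of $A$ supported on $S$.

\begin{lemma}\label{lem:sub}
We have $\vol(A_S)\le V$. Consequently, for each $1\le j\le c$, there is a
relation of degree at most $jV^{1/j}$.
\end{lemma}

\begin{proof}
Add to $A_S$ columns of $A$ that form a basis modulo the span of $A_S$. The
result is an iterated pyramid, whose volume in its own lattice is $\vol(A_S)$.
Its volume in $\ZZ^d$ is at least as large, and its convex hull is contained in
that of $A$. This proves the first claim. For the second, let $S$ consist of $d$
independent columns and $j$ others, and apply \eqref{eq:gale} and
Theorem~\ref{thm:balanced}(1) to $A_S$.
\end{proof}

Fix a regular triangulation $\Delta$ of $A$. It has at most $V$ facets, each
with $d$ vertices. We use two further properties, both familiar from Ehrhart
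theory.

First, $\Delta$ is shellable \cite[Section~9.5]{DRS}. Thus each facet $\tau$ has
a subset $R(\tau)$ such that every face $F$ of $\Delta$ satisfies
$R(\tau)\subseteq F\subseteq\tau$ for exactly one facet $\tau$. In particular,
$R(\tau)$ determines $\tau$.

Second, call $s\in\ZZ^d$ a \emph{box point} if
$s=\sum_{i\in\sigma}\lambda_ia_i$ for some facet $\sigma$ and some
$0\le\lambda_i<1$. The facet $\sigma$ supplies $|\det a_\sigma|$ box points, so
there are at most $V$ in all. Taking integer parts writes each lattice point of
the cone over $A$ as $s+Am$, where $s$ is a box point and $m\in\NN^n$ is
supported on a facet.

\section{Configurations of large relative codimension}

Lemma~\ref{lem:sub} never produces a relation of degree much below $\log V$.
When $c$ is large, shorter relations exist. We find them first under the
assumption that $c$ is comparable to $n$.

\begin{proposition}\label{prop:sparse}
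Suppose that $n\le4c$. Let $t$ be a positive integer with $k:=40t\le n$. If $A$
has no relation of degree at most $2k$, then
\[
2V^2\ge(n/k)^t.
\]
\end{proposition}

\begin{proof}
For each $J\subseteq\{1,\dots,n\}$ of size $k$, with indicator vector
$\mathbf 1_J$, choose an expression
\[
A\mathbf 1_J=s(J)+A\,m(J),
\]
where $s(J)$ is a box point and $m(J)\in\NN^n$ is supported on a facet of
$\Delta$. By homogeneity, the coordinates of $m(J)$ add up to at most $k$. If
$s(J)=s(J')$, then
\[
\big(\mathbf 1_J+m(J')\big)-\big(\mathbf 1_{J'}+m(J)\big)
\]
lies in $L$ and has degree at most $2k$, so it is zero. Hence the vector
$\mathbf 1_J-m(J)$ takes at most $V$ values. The same is then true of the set of
its positive coordinates,
\[
K(J)=J\smallsetminus\supp m(J).
\]

The set $J\smallsetminus K(J)$ is a face of $\Delta$. Let $\tau(J)$ be the facet
with $R(\tau(J))\subseteq J\smallsetminus K(J)\subseteq\tau(J)$, and call the
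pair $(K(J),\tau(J))$ the \emph{type} of $J$. There are at most $V^2$ types. The
\emph{core} of a type $(K,\tau)$ is the disjoint union $X=K\cup R(\tau)$. Since
$R(\tau)$ determines $\tau$, a given set $X$ is the core of at most $2^{|X|}$
types. Every $J$ of type $(K,\tau)$ satisfies
\begin{equation}\label{eq:type}
X\subseteq J\qquad\text{and}\qquad J\smallsetminus X\subseteq\tau.
\end{equation}

Now choose $J$ uniformly at random. For a type whose core has size $j\le k$, the
first condition in \eqref{eq:type} has probability
$\binom kj/\binom nj\le(k/n)^j$. So the types with $j>t$ together have
probability at most $V^2(k/n)^t$.

Suppose instead that $j\le t$. Then $j\le n/40$ and $|\tau|=d\le3n/4$, so
$d/(n-j)\le4/5$. Given the first condition in \eqref{eq:type}, the second
therefore has probability at most $(4/5)^{k-j}$. There are at most
$2^j\binom nj$ types with a core of size $j$. Thus the types with $j\le t$
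together have probability at most
\[
\sum_{j\le t}\binom kj2^j\Big(\frac45\Big)^{k-j}
\le100^t\Big(\frac2{100}+\frac45\Big)^{k}
=\big(100\cdot0.82^{40}\big)^t<\frac12 .
\]
Every $J$ has a type, and hence $1\le\frac12+V^2(k/n)^t$.
\end{proof}

\section{Lattice basis ideals and hypergeometric systems}

We now combine the preceding sections to prove the main theorem, and then apply
it to lattice basis ideals and Horn systems. Throughout, $C=10^5$; we have not
tried to optimize this constant.

\begin{theorem}\label{thm:main}
Let $A$ be as in Convention~\ref{conv}, let $k\ge0$, and let $r$ be the least
number of generators of the abelian group $L/L_{\le k}$. Then
\[
V\ \ge\ \binom{r+\lfloor k/C\rfloor}{r}.
\]
In particular, a homogeneous toric ideal of codimension $c$ with no nonzero
element of degree at most $k$ has degree at least
$\binom{c+\lfloor k/C\rfloor}{c}$.
\end{theorem}

The first statement reduces to the second by the following lemma.

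\begin{lemma}\label{lem:modp}
If $r\ge1$, then $A$ has a subconfiguration with no relation of degree at most
$k$ whose lattice of relations has rank at least $r$.
\end{lemma}

\begin{proof}
Choose a prime $p$ such that $L/(L_{\le k}+pL)$ has dimension $r$ over $\FF_p$.
As $\ZZ^n/L$ is free, $L/pL$ embeds in $\FF_p^n$. The image $U$ of $L_{\le k}$
in $\FF_p^n$ has dimension $c-r$, so it projects isomorphically onto some set of
$c-r$ coordinates. Let $S$ be the complement of that set. The vectors of $L$
supported on $S$ form a lattice of rank at least $r$.

Suppose that this lattice contains a relation $u$ of degree at most $k$. After
dividing by the greatest common divisor of its entries, we may assume that $u$
is nonzero modulo $p$. But $u\in L_{\le k}$, and the only element of $U$
supported on $S$ is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
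Put $h=\lfloor k/C\rfloor$. We may assume $r,h\ge1$. By Lemmas~\ref{lem:modp}
and~\ref{lem:sub}, it is enough to show that $V\ge\binom{c+h}{c}$ when $c\ge1$
and $A$ has no relation of degree at most $Ch$. With $\mu=\min(c,h)$ and
$M=\max(c,h)$, we have
\[
\binom{c+h}{c}\le\Big(\frac{e(c+h)}{\mu}\Big)^\mu\le\Big(\frac{6M}{\mu}\Big)^\mu .
\]
We prove that $V\ge(6M/\mu)^\mu$.

Suppose first that $6c\le Ch$, so that $6M\le Ch$. Lemma~\ref{lem:sub} with
$j=\mu$ gives $Ch<\mu V^{1/\mu}$, and the claim follows.

Suppose now that $x:=c/h>C/6$. Then $x>16000$, $\mu=h$ and $M=c$. Assume for a
contradiction that $V<(6x)^h$. Apply Proposition~\ref{prop:dense} to the Gale
dual $B$ of $A$. By \eqref{eq:gale}, the resulting set $D$ satisfies
\[
\rk D\le\log_2V<h\log_2(6x)\le hx/2=c/2 .
\]
Let $S$ be the complement of $D$. The vectors of $L$ supported on $S$ are those
of the form $(b_i\cdot z)_i$, where $z\in\ZZ^c$ and $b_i\cdot z=0$ for all
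$i\in D$. They form a lattice of rank $c'=c-\rk D$, and
\[
c/2\le c'\le|S|\le4c'.
\]
Since $400h\le c/2$ and $800h\le Ch$, Proposition~\ref{prop:sparse} applies to
$A_S$ with $t=10h$. Together with Lemma~\ref{lem:sub}, it gives
\[
2V^2\ge\Big(\frac{|S|}{400h}\Big)^{10h}\ge\Big(\frac{x}{800}\Big)^{10h}.
\]
For $x\ge16000$ we have $(x/800)^{10}\ge72x^2$. Hence
$2V^2\ge(72x^2)^h\ge2(6x)^{2h}$, contrary to our assumption.
\end{proof}

The theorem is optimal up to the value of $C$, for every codimension and every
$k$.

\begin{proposition}\label{prop:sharp}
For all $c,k\ge1$, there is a configuration of codimension $c$ with no relation
of degree at most $k$ and with $V\le\binom{c+4k}{c}$.
\end{proposition}

\begin{proof}
Put $N=\binom{c+4k}{c}$, and choose a prime $p$ with $N/2<p\le N$. Then $p>2k$.
Choose $t_1,\dots,t_c$ independently and uniformly from $\{0,\dots,p-1\}$, and
consider the vectors
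\[
(1,0),\ (1,p),\ (1,t_1),\ \dots,\ (1,t_c)
\]
in the lattice that they generate. The codimension is $c$ and the volume is at
most $p$. A relation of degree at most $k$ gives a nonzero $v\in\ZZ^c$ with
$\sum_i|v_i|\le2k$ and $\sum_iv_it_i\equiv0\pmod p$. For each such $v$, the
congruence has probability $1/p$. The number of $v\in\ZZ^c$ with
$\sum_i|v_i|\le2k$ is
\[
\sum_i2^i\binom ci\binom{2k}{i}\le\sum_i\binom ci\binom{4k}{i}=N .
\]
Up to sign, fewer than $N/2<p$ of them are nonzero. So some choice of the $t_i$
avoids all the congruences.
\end{proof}

\begin{example}\label{ex:nontoric}
The toric hypothesis cannot be dropped. Let $X$ be the projective variety of
tuples $(f_0,\dots,f_c)$ of complex binary forms of degree $k$ with a common
zero. It is irreducible of codimension $c$. Its degree is at most $(c+1)k$,
because its intersection with a general linear space of dimension $c$ is
computed by the determinant of a $(c+1)\times(c+1)$ matrix of forms of degree
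$k$.

Use as coordinates the values $f_i(q_j)$ at $k+1$ distinct points
$q_0,\dots,q_k$. For each $j$, the variety $X$ contains the subspace
$f_0(q_j)=\dots=f_c(q_j)=0$. Every monomial in an equation of $X$ therefore
involves a variable from each of $k+1$ disjoint groups. Thus $X$ has no equation
of degree at most $k$. For $c\ge2$ and large $k$, this violates the inequality
of Theorem~\ref{thm:main}, whatever the constant $C$.
\end{example}

We turn to lattice basis ideals. As in \cite{EM}, the vectors defining such an
ideal are linearly independent, but may generate a subgroup of finite index in
$L$.

\begin{theorem}\label{thm:basis}
Let $A$ be as in Convention~\ref{conv}, with $c\geq1$. There are $c$ linearly
independent relations whose degrees $d_1\ge\dots\ge d_c$ satisfy the following.
\begin{enumerate}
\item $d_j\le jV^{1/j}$, and $d_j\le Ch$ for every positive integer $h$ with
$\binom{j+h}{j}>V$.
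\item $d_1\cdots d_c\le c^cV$.
\item $d_1+\dots+d_c\le V+5\sqrt V+C'c$, where $C'$ is an absolute constant.
\end{enumerate}
If the columns of $A$ are distinct, then $d_1+\dots+d_c\le(C'+6)V$.
\end{theorem}

\begin{proof}
Take vectors attaining the successive minima of $L$ for the norm $\deg$, listed
in decreasing order. Then (2) follows from Theorem~\ref{thm:balanced}(1) and
\eqref{eq:gale}.

If $d_j>k$, then $L_{\le k}$ has rank at most $c-j$, so $L/L_{\le k}$ requires
at least $j$ generators. By Lemmas~\ref{lem:modp} and~\ref{lem:sub}, this is
impossible for $k=\lfloor jV^{1/j}\rfloor$. By Theorem~\ref{thm:main}, it is
impossible for $k=Ch$ when $\binom{j+h}{j}>V$. This proves (1).

For (3), part (1) gives $d_1\le V$ and $d_2\le2\sqrt V$. The terms with
$3\le j\le V^{1/8}$ are each at most $d_3\le3V^{1/3}$, so together they
contribute at most $3\sqrt V$. Finally, let $j>V^{1/8}$. If $V\ge16!$, then
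$\binom{j+16}{16}>V^2/16!\ge V$, and so $d_j\le16C$. If $V<16!$, then
$d_j\le V<16!$. This proves (3).

When the columns are distinct, the toric variety lies in no hyperplane, and the
classical lower bound for its degree gives $c\le V-1$. The last assertion
follows.
\end{proof}

\begin{remark}
The coefficient of $V$ in (3) cannot be lowered, since $d_1=V$ for a
hypersurface. For $c\ge3$, the binomials in Theorem~\ref{thm:basis} need not
form a regular sequence: some toric ideals contain no regular sequence of $c$
binomials at all \cite{CCD}.
\end{remark}

Finally, take $\kk=\CC$. Let $M=(m_{ij})$ be an $n\times c$ integer matrix of
rank $c$ with $AM=0$, with rows $m_i$ and columns $M_j$. For $\kappa\in\CC^n$,
the \emph{Horn system} of $M$ consists of the operators
\[
\prod_{m_{ij}>0}\ \prod_{\ell=0}^{m_{ij}-1}(m_i\cdot\theta+\kappa_i-\ell)
\ -\ z_j\prod_{m_{ij}<0}\ \prod_{\ell=0}^{-m_{ij}-1}(m_i\cdot\theta+\kappa_i-\ell),
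\qquad j=1,\dots,c,
\]
where $\theta=(z_1\partial_{z_1},\dots,z_c\partial_{z_c})$. The $j$th operator
has order $\deg M_j$.

The $A$-hypergeometric system with parameter $A\kappa$ has holonomic rank $V$
for generic $\kappa$ \cite{GKZ}. By its Euler equations, each local solution on
the torus has the form $y^\kappa\varphi(y^{M_1},\dots,y^{M_c})$. The binomial
operators attached to the columns of $M$ then say that $\varphi$ solves the Horn
system. Taking these columns from Theorem~\ref{thm:basis} gives the following.

\begin{theorem}
Let $A$ be as in Convention~\ref{conv}, with distinct columns. There is a matrix
$M$ such that, for every $\kappa$, the functions $\varphi$ obtained from
$A$-hypergeometric functions satisfy a Horn system whose $j$th equation has
order at most $jV^{1/j}$. The sum of the orders is at most an absolute constant
times the generic holonomic rank $V$, whatever the number of variables. \qed
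\end{theorem}

\end{document}
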